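\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BSpin}{B{\mathit{Spin}}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Spin characteristic classes in $TMF$ of level $\Gamma_1(3)$]{A short proof of the $q$-expansion principle for spin characteristic classes in $TMF$ of level $\Gamma_1(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Laures proved that a $TMF_1(3)$-characteristic class for spin bundles is the same thing as a class in Tate $K$-theory with modular Chern character. We give a short proof which starts from the ordinary cohomology of $\BSpin$. It shows more: the $TMF_1(3)$-homology of $\BSpin$ is free, with a basis dual to the monomials in the Pontryagin classes.
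\end{abstract}
\maketitle

\section{Introduction and Statement of Results}
A stable characteristic class for spin bundles is a cohomology class of $\BSpin$. In rational cohomology and in $K$-theory every such class is a power series in Pontryagin classes, and the $KO$-Pontryagin classes underlie the splitting of spin bordism \cite{ABP67}. The search for a similar splitting of string bordism raises the same question for topological modular forms.

Away from $2$, the complex oriented versions of $TMF$ were treated in \cite{La99}. For $TMF_1(3)$ the prime $2$ was settled by Laures in \cite{La13}, whose main theorem is the following $q$-expansion principle. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{La13}}]\label{main}
The following square is a pullback:
$$
\xymatrix{TMF_1(3)^*\BSpin \ar[r]^\lambda \ar[d] &K_{Tate}^*\BSpin\ar[d]^{ch}\\
H^*(\BSpin, TMF_1(3)^*_\QQ)\ar[r]& H^*(\BSpin, (K_{Tate}^*)_\QQ).}
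$$
\end{thm}

Here $K_{Tate}=K[1/3]((q))$ and $\lambda$ is Miller's elliptic character. The vertical maps are the Chern--Dold characters, that is, the maps induced by rationalizing the two spectra.

The same argument gives the structure of the cohomology ring. Power series rings are always meant in the graded sense.

\begin{thm}[{\cite[Theorem 1.2]{La13}}]\label{Pontryagin}
Let $\rho$ be the covering of the maximal torus of $SO(2m)$ by that of ${\mathit{Spin}}(2m)$, and let $x_j,\bar x_j$ be the first $TMF_1(3)$-Chern classes of the canonical line bundles and their conjugates.
\begin{enumerate}
\item Exactly one sequence of classes $p_i\in TMF_1(3)^{4i}\BSpin$ has the property that, for all $m$, the series $1+p_1t+p_2t^2+\cdots$ restricts to $\prod_{j=1}^m(1-t\rho^*(x_j\bar x_j))$ on the maximal torus of ${\mathit{Spin}}(2m)$.
\item $TMF_1(3)^*\BSpin\cong TMF_1(3)^*[\![p_1,p_2,\ldots]\!]$.
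\end{enumerate}
\end{thm}

Both theorems will be read off from a statement about homology.

\begin{thm}\label{free}
The module spectrum $TMF_1(3)\wedge \BSpin_+$ is free, on a basis dual to the monomials in the $p_i$.
\end{thm}

The proof in \cite{La13} starts from the computation of $K(2)_*\BSpin$ by Kitchloo and Laures \cite{KL02}, which involves real structures on formal groups and the Rothenberg--Steenrod spectral sequence. It lifts this computation to the $2$-completed theory by the methods of \cite{RWY98}, shows that the $\mathrm{Ext}^1$ and $\mathrm{Ext}^2$ terms of a universal coefficient spectral sequence do not contribute, and adds the odd primes by \cite{La99} and an arithmetic square. The Pontryagin classes are constructed last. As is remarked there, the argument does not decide whether the homology of $\BSpin$ is even.

We proceed in the opposite order. The Pontryagin classes exist for formal reasons, already in complex cobordism. They define a map from $TMF_1(3)\wedge\BSpin_+$ to a free module, and it remains to test this map with $K(1)$ and $K(2)$ at the prime $2$. For this we compare $\BSpin$ with $BSp$, using two observations. First, in the $Q_1$- and $Q_2$-homology of $H^*\BSpin$ all odd Stiefel--Whitney classes cancel, which gives a splitting principle. Second, a stable class does not depend on the choice of spin structure, which determines its form on a torus. None of the results of \cite{La13,KL02,RWY98,La99} on $\BSpin$ is used, and no completions or $\mathrm{Ext}$ groups occur.

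The closest earlier work is \cite{KL02}; see also \cite{KLW04}. The statements on Morava $K$-theory in Section \ref{Morava} are in substance due to Kitchloo and Laures, as is the idea of approaching $\BSpin$ from $BSU$, and we only contribute short proofs. The method of $Q_n$-homology is classical too. It was applied to spin bordism for $n=0,1$ in \cite{ABP67}, and to the Morava $K$-theory of $BO$ in \cite{RWY98,KW15}. Lifts of Pontryagin classes to $BU$ are used in \cite{LO14}, where they are obtained after the computation of \cite{La13}.

The results of \cite{La13} on $B{\mathit{String}}$ and on loop groups are separate theorems, deduced there from the spin case and further input. We do not reprove them.

\section{Topological modular forms of level $\Gamma_1(3)$}\label{tmf}
In this section we record the two properties of $E=TMF_1(3)$ which will be needed. Ring and module spectra are understood up to homotopy.

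The spectrum $E$ is a Landweber exact commutative ring spectrum with
$$E_*=\ZZ[1/3,a_1,a_3,\Delta^{-1}],\qquad |a_i|=2i,\qquad \Delta=a_3^3(a_1^3-27a_3).$$
Its orientation $MU\to E$ classifies the formal group law of the curve $y^2+a_1xy+a_3y=x^3$ (see \cite{MR09}). In the standard coordinate the logarithm is
$$z+\tfrac12a_1z^2+\tfrac13a_1^2z^3+\tfrac14(a_1^3+2a_3)z^4+\cdots,$$
so the Hazewinkel generators at $2$ are $v_1=a_1$ and $v_2=a_3$. In particular, $v_2$ is a unit. All Morava $K$-theories below are taken at the prime $2$.

\begin{lemma}\label{test}
A map of $E$-module spectra is an equivalence if it is one after inverting $2$ and induces isomorphisms in $K(1)$- and $K(2)$-homology.
\end{lemma}
\begin{proof}
The cofibre $C$ satisfies $C[1/2]=0$, and it is acyclic for $H\QQ$, $K(1)$ and $K(2)$. The wedge of these three theories has the same acyclic spectra as $v_2^{-1}BP$ \cite[Theorem 2.1]{Ra84}. Hence $C$ is $E_{(2)}$-acyclic by Landweber exactness. But $C_{(2)}$ is $E_{(2)}$-local, being the cofibre of a map between $E_{(2)}$-modules. Thus $C_{(2)}=0$, and so $C=0$.
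\end{proof}

The elliptic character is a ring map $\lambda:E\to K_{Tate}$ \cite{Mi89,La99}. On coefficients it evaluates a modular form on the curve $Tate(q^3)$ with its point $q$ of order $3$. Omitting powers of the Bott class, we have
$$\lambda(a_1)=1+6q+\cdots,\qquad \lambda(a_3)=q+3q^2+\cdots.$$
The next lemma is the classical $q$-expansion principle in this case.

\begin{lemma}\label{qexp}
The square of Theorem \ref{main} is a pullback when $\BSpin$ is replaced by a point.
\end{lemma}
\begin{proof}
Both coefficient rings are torsion free. So we must show that a homogeneous element $f\in E_*\otimes\QQ$ lies in $E_*$ if its expansion lies in $\ZZ[1/3]((q))$. After multiplying by a power of the unit $\Delta$, we have $f=\sum_{j}\gamma_ja_1^{k-3j}a_3^j$ with $0\le 3j\le k$ and $\gamma_j\in\QQ$. The $j$th monomial expands as $q^j+\cdots$. Hence $\gamma_j\in\ZZ[1/3]$ by induction on $j$.
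\end{proof}

\section{The Morava $K$-theory of $\BSpin$}\label{Morava}
In this section we prove the splitting principle and compare $\BSpin$ with $BSp$. Fix $n\in\{1,2\}$ and put
$$K=K(n),\qquad Q=Q_n,\qquad \ell=|Q|=2^{n+1}-1,\qquad N=2^n.$$
We use the following standard properties of $K$ (see \cite{Wu91} and \cite[Section 3]{KW15}).
\begin{itemize}
\item The ring $K_*=\FF_2[v_n^{\pm1}]$ is a graded field. There is a K\"unneth isomorphism, and $K^*Y$ is the dual of $K_*Y$.
\item The first possible differential in the Atiyah--Hirzebruch spectral sequence is $d^\ell=v_nQ$.
\item The formal group law $F$ has $[2](y)=v_ny^N$. Moreover $K^*B\ZZ/2=K^*[\tau]/(\tau^N)$, where $\tau$ is the first Chern class of the complex line bundle $\epsilon$ of order two.
\end{itemize}
Although $K$ is not commutative, its Chern classes come from $BP$ and hence commute.

We begin with $H=H^*(\BSpin;\FF_2)$. By a theorem of Thomas \cite{Th62}, this is the polynomial ring on the Stiefel--Whitney classes $w_i$ with $i\geq4$ and $i$ not of the form $2^k+1$.

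\begin{lemma}\label{Margolis}
The map $BSU\to\BSpin$ embeds the $Q$-homology of $H$ into $H^*(BSU;\FF_2)$.
\end{lemma}
\begin{proof}
Let $s_j\in H^j$ be the $j$th power sum of the Stiefel--Whitney roots, so that $s_{2j}=s_j^2$. The operation $Q_k$ is the derivation which raises each root to the power $2^{k+1}$. For all $k\geq0$ this gives
\begin{equation}\label{Qformula}
Q_ks_j=j\,s_{j+2^{k+1}-1},\qquad Q_kw_m=\sum_{j=1}^m w_{m-j}\,s_{j+2^{k+1}-1}.
\end{equation}
Since $w_1=w_2=0$, we have $s_1=0$, and the case $m=2$ shows that $s_3=s_5=s_9=s_{17}=\cdots=0$. For odd $j$, Newton's formula gives $s_j\equiv w_j$ modulo decomposables. Hence $H$ is the polynomial ring on the $w_m$ with $m\geq4$ even and the nonzero $s_j$ with $j$ odd.

For even $m\geq2$, let $A_m\subset H$ be generated by the $w_i$ with $i\leq m$ even and the $s_j$ with $j\leq m+\ell$. It contains all classes of degree at most $m+1$. By (\ref{Qformula}) it is closed under $Q$, and for $m\geq 4$ we have
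$$Qw_m\equiv s_{m+\ell}\pmod{A_{m-2}}.$$
We show by induction that the $Q$-homology of $A_m$ is a polynomial ring on cycles $u_4,u_6,\ldots,u_m$, where $u_i$ is either $w_i^2$ or $w_i+a$ with $a\in A_{i-2}$ of degree $i$. In particular, this homology is concentrated in even degrees.

If $n=1$, then $A_2=\FF_2$. If $n=2$, then $A_2=\FF_2[s_7]$ and $Qs_7=s_7^2$. In both cases the homology is $\FF_2$. For $m\geq4$ there are two possibilities.
\begin{itemize}
\item If $s_{m+\ell}\neq0$, then $A_m=A_{m-2}\otimes\FF_2[w_m,Qw_m]$ as differential algebras. The second factor has homology $\FF_2[w_m^2]$.
\item If $s_{m+\ell}=0$, then $Qw_m$ is a cycle of odd degree in $A_{m-2}$. By induction it equals $Qa$ for some $a\in A_{m-2}$. Then $A_m=A_{m-2}\otimes\FF_2[w_m+a]$, and $Q$ vanishes on the second factor.
\end{itemize}
This completes the induction. Thus $H=\bigcup A_m$ has homology $\FF_2[u_4,u_6,\ldots]$.

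In $H^*(BSU;\FF_2)=\FF_2[c_2,c_3,\ldots]$, the class $w_{2i}$ restricts to $c_i$ and all classes of odd degree restrict to zero. So $u_{2i}$ restricts either to $c_i^2$ or to $c_i$ plus a polynomial in $c_2,\ldots,c_{i-1}$. These elements are algebraically independent.
\end{proof}

\begin{remark}
The bound $n\leq 2$ enters at the start of the induction. For $n=3$ the class $s_7^2$ is nonzero in $Q$-homology and vanishes on $BSU$.
\end{remark}

\begin{prop}\label{SU}
The map $K_*BSU\to K_*\BSpin$ is onto.
\end{prop}
\begin{proof}
By the dual of Lemma \ref{Margolis}, the map of Atiyah--Hirzebruch spectral sequences is onto at $E^{\ell+1}$. The spectral sequence of $BSU$ collapses for degree reasons. So $E^{\ell+1}(\BSpin)$ consists of permanent cycles, and the map is onto at $E^\infty$.
\end{proof}

Next we note that stable classes do not see the spin structure.

\begin{lemma}\label{forget}
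Two maps $Y\to\BSpin$ are homotopic if their composites to $BSO$ are.
\end{lemma}
\begin{proof}
There is an exact sequence of groups
$$[Y,SO]\lra[Y,K(\ZZ/2,1)]\lra[Y,\BSpin]\lra[Y,BSO].$$
The reflection map ${\mathbb R}P^\infty\to SO$ and the map $SO\to K(\ZZ/2,1)$ are both isomorphisms on $\pi_1$, so their composite is an equivalence. Hence the first arrow is onto and the last one is injective.
\end{proof}

Let $Z_m=(\CC P^\infty)^m$, with canonical line bundles $L_j$. The bundle $L_1^2\oplus\cdots\oplus L_m^2$ is spin and defines a map $f_m:Z_m\to\BSpin$. Its extension of scalars from $\CC$ to $\HH$ defines a map $g_m:Z_m\to BSp$. Write $c$ for complexification and $u$ for the forgetful map. The square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{Z_m\ar[r]^{g_m}\ar[d]_{f_m}&BSp\ar[d]^u\\ \BSpin\ar[r]^c&BU}
\end{gathered}
\end{equation}
commutes up to homotopy, because both composites classify $\bigoplus_j(L_j^2\oplus\bar L_j^2)$.

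Recall from \cite{CF66} that for a complex oriented theory $R$ we have
\begin{equation}\label{BSp}
R^*BSp=R^*[\![\pi_1,\pi_2,\ldots]\!].
\end{equation}
Here $1+\pi_1t+\pi_2t^2+\cdots$ restricts to $\prod_j(1-ty_j\bar y_j)$ on the maximal torus of $Sp(m)$, where $y_j=c_1(L_j)$ and $\bar y_j=[-1](y_j)$.

\begin{prop}\label{compare}
In $K$-homology the following hold.
\begin{enumerate}
\item $K_*\BSpin$ is the increasing union of the images of the maps $f_{m*}$, and $K_*BSp$ is the increasing union of the images of the maps $g_{m*}$.
\item The kernel of $g_{m*}$ is contained in the kernel of $f_{m*}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The images increase because $f_{m+1}$ and $g_{m+1}$ restrict to $f_m$ and $g_m$. Let $G$ be $SU(m)$ or $Sp(m)$, with maximal torus $T$. The map $BT\to BG$ is onto in mod $2$ homology, and both spaces have their homology in even degrees. So it is onto in $K$-homology. The self-map of $BT$ induced by squaring is onto in $K$-homology as well, since in $K^*BT$ it sends each coordinate $y$ to $v_ny^N$ and is therefore injective.

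For $Sp(m)$, the composite $BT\to BT\to BSp$ is $g_m$. For $SU(m)$, the composite $BT\to BT\to BSU\to\BSpin$ is the restriction of $f_m$ to $BT\subset Z_m$, by Lemma \ref{forget}. Now let $m$ grow and apply Proposition \ref{SU}.

(2) By duality it suffices to show that the image of $f_m^*$ in $K^*Z_m=K^*[\![y_1,\ldots,y_m]\!]$ lies in the image of $g_m^*$. Put
$$x_j=[2](y_j),\qquad \bar x_j=[-1](x_j),\qquad z_j=x_j\bar x_j.$$
By (\ref{BSp}), the image of $g_m^*$ consists of the symmetric power series in the $z_j$.

The stable oriented bundle $\bigoplus L_j^2$ does not change if we permute the $L_j$. It does not change if we replace one $L_j$ by $\bar L_j$, as one sees by adding a trivial real line and reflecting it. Nor does it change, over $B\ZZ/2\times Z_m$, if we replace one $L_j$ by $L_j\otimes\epsilon$. By Lemma \ref{forget}, every series $h$ in the image of $f_m^*$ is therefore symmetric, and in each variable $y=y_j$ it satisfies
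\begin{equation}\label{invariance}
h(y+_F\tau)\equiv h(y)\pmod{\tau^N},\qquad h(\bar y)=h(y).
\end{equation}

We claim that a series in one variable with these two properties is a series in $z=x\bar x$, where $x=[2](y)=v_ny^N$. Setting $y=0$ in the first property gives $h=h(0)+xh_1$. The element $x$ is invariant under $y\mapsto y+_F\tau$ and is not a zero divisor in $K^*[\![y]\!][\tau]/(\tau^N)$. Hence $h_1$ has the first property too, and by iteration $h\in K^*[\![x]\!]$. Since $z$ is $x^2$ times a unit, we can write $h=a(z)+b(z)x$. The second property now gives $b(z)(x-\bar x)=0$. But $x\neq\bar x$, because $[2](x)\neq0$. So $b=0$, which proves the claim.

Apply the claim to one variable after another, coefficientwise in the remaining variables. It follows that $h$ is a series in $z_1,\ldots,z_m$, and this series is symmetric.
\end{proof}

\section{Pontryagin classes and the $TMF_1(3)$-cohomology of $\BSpin$}
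In this section we construct the Pontryagin classes and prove the three theorems.

The map $u:BSp\to BU$ is onto in integral cohomology, and both spaces have their cohomology in even degrees. Hence $u$ is onto in $MU$-cohomology. Choose $\tilde p_i\in MU^{4i}BU$ with $u^*\tilde p_i=\pi_i$, and set
$$p_i=c^*\tilde p_i\in MU^{4i}\BSpin.$$
We use the same names for the images of these classes in $E$-cohomology. The complexification of $\bigoplus L_j$ is the complex bundle underlying $\bigoplus L_j\otimes_\CC\HH$. So the $p_i$ have the restrictions to maximal tori required in Theorem \ref{Pontryagin}.

Let $p^I$ run through the monomials in the $p_i$, write $|I|$ for the degree of $p^I$, and put $W=\bigvee_IS^{|I|}$. Since $MU$ is connective and each degree occurs finitely often, we have $MU\wedge W\simeq\prod_I\Sigma^{|I|}MU$. The monomials $\tilde p^I$ thus define a map $\Sigma^\infty BU_+\to MU\wedge W\to E\wedge W$. Extend it to a map of $E$-modules $\phi:E\wedge BU_+\to E\wedge W$, and compose with $u$ and $c$ to obtain
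$$\phi_{Sp}:E\wedge BSp_+\lra E\wedge W,\qquad \phi_{Spin}:E\wedge\BSpin_+\lra E\wedge W.$$
On homotopy groups these maps pair a homology class with all monomials $\pi^I$ and $p^I$, respectively.

\begin{lemma}\label{easy}
The map $\phi_{Sp}$ is an equivalence, and $\phi_{Spin}$ is an equivalence after inverting $2$.
\end{lemma}
\begin{proof}
Let $(Y,\Lambda)$ be $(BSp,\ZZ)$ or $(\BSpin,\ZZ[1/2])$. On $Y$ the classes $\tilde p_i$ reduce to the ordinary symplectic or real Pontryagin classes, so their monomials form a basis of $H^*(Y;\Lambda)$. The Atiyah--Hirzebruch spectral sequences for $MU_*Y\otimes\Lambda$ and $E_*Y\otimes\Lambda$ collapse for degree reasons. Hence the dual basis lifts to classes $b_J\in MU_{|J|}Y\otimes\Lambda$, and their images form a basis of $E_*Y\otimes\Lambda$. The pairing $\langle\tilde p^I,b_J\rangle\in MU_{|J|-|I|}\otimes\Lambda$ is zero for $|I|>|J|$ and equals $\delta_{IJ}$ for $|I|=|J|$. So the matrix of our map is unitriangular.
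\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We show that $\phi_{Spin}$ is an equivalence. By Lemmas \ref{test} and \ref{easy}, it suffices to check this in $K$-homology for $K=K(1)$ and $K=K(2)$. Since
$$K_*(E\wedge Y_+)=K_*E\otimes_{K_*}K_*Y,$$
Proposition \ref{compare} remains true after smashing with $E$. By (\ref{square}) we have
$$(\phi_{Spin})_*\,f_{m*}=(\phi_{Sp})_*\,g_{m*},$$
and $(\phi_{Sp})_*$ is bijective. The images of the $g_{m*}$ exhaust their target, so $(\phi_{Spin})_*$ is onto. If $a$ lies in its kernel, write $a=f_{m*}b$. Then $g_{m*}b=0$, and hence $a=0$ by Proposition \ref{compare}(2).
\end{proof}

For an $E$-module spectrum $M$, classes in $M^*Y$ correspond to module maps $E\wedge Y_+\to M$. The equivalence $\phi_{Spin}$ therefore gives an isomorphism
\begin{equation}\label{allM}
\prod_IM^{*-|I|}=M^*W\stackrel{\cong}{\lra}M^*\BSpin,\qquad(m_I)\longmapsto\sum_Im_Ip^I,
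\end{equation}
which is natural for module maps in $M$.

\begin{proof}[Proof of Theorem \ref{main}]
The square is obtained by mapping $\BSpin$ into the square of $E$-module spectra
$$\xymatrix{E\ar[r]^-\lambda\ar[d]&K_{Tate}\ar[d]\\ E_\QQ\ar[r]&(K_{Tate})_\QQ.}$$
By (\ref{allM}) it is the product, over all $I$, of shifted copies of the square of coefficient groups. Each factor is a pullback by Lemma \ref{qexp}, and so is the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pontryagin}]
Take $M=E$ in (\ref{allM}). The resulting bijection is multiplicative, because it is the composite of $c^*$ with the substitution $p_i\mapsto\tilde p_i$ into the complete ring $E^*BU$. This proves (2).

Existence in (1) was shown above. For uniqueness it suffices to show that a class which vanishes on all maximal tori is zero. The map $f_m$ factors through the classifying space of the maximal torus of ${\mathit{Spin}}(2m)$. Up to sign, it sends $p_i$ to the $i$th elementary symmetric function of the series
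$$[2](y_j)\,[-2](y_j)=-4y_j^2+\cdots,\qquad j=1,\ldots,m.$$
Since $E_*$ is torsion free, this substitution is injective on $E^*[\![p_1,\ldots,p_m]\!]$, and it kills $p_i$ for $i>m$. Hence a power series in the $p_i$ which is annihilated by every $f_m^*$ is zero.
\end{proof}

\begin{thebibliography}{RWY98}

\bibitem[ABP67]{ABP67}
D.~W. Anderson, E.~H. Brown, Jr., and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. (2) \textbf{86} (1967), 271--298.

\bibitem[CF66]{CF66}
P.~E. Conner and E.~E. Floyd, \emph{The relation of cobordism to $K$-theories}, Lecture Notes in Math., vol.~28, Springer, 1966.

\bibitem[KL02]{KL02}
N.~Kitchloo and G.~Laures, \emph{Real structures and Morava $K$-theories}, $K$-Theory \textbf{25} (2002), 201--214.

\bibitem[KLW04]{KLW04}
N.~Kitchloo, G.~Laures, and W.~S. Wilson, \emph{The Morava $K$-theory of spaces related to $BO$}, Adv. Math. \textbf{189} (2004), 192--236.

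\bibitem[KW15]{KW15}
N.~Kitchloo and W.~S. Wilson, \emph{The Morava $K$-theory of $BO(q)$ and $MO(q)$}, Algebr. Geom. Topol. \textbf{15} (2015), arXiv:1409.1492.

\bibitem[La99]{La99}
G.~Laures, \emph{The topological $q$-expansion principle}, Topology \textbf{38} (1999), 387--425.

\bibitem[La13]{La13}
G.~Laures, \emph{Characteristic classes in $TMF$ of level $\Gamma_1(3)$}, arXiv:1304.3588.

\bibitem[LO14]{LO14}
G.~Laures and M.~Olbermann, \emph{$TMF_0(3)$-characteristic classes for string bundles}, arXiv:1403.7301.

\bibitem[MR09]{MR09}
M.~Mahowald and C.~Rezk, \emph{Topological modular forms of level $3$}, Pure Appl. Math. Q. \textbf{5} (2009), 853--872.

\bibitem[Mi89]{Mi89}
H.~Miller, \emph{The elliptic character and the Witten genus}, Algebraic topology (Evanston, IL, 1988), Contemp. Math., vol.~96, Amer. Math. Soc., 1989, 281--289.

\bibitem[Ra84]{Ra84}
D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

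\bibitem[RWY98]{RWY98}
D.~C. Ravenel, W.~S. Wilson, and N.~Yagita, \emph{Brown--Peterson cohomology from Morava $K$-theory}, $K$-Theory \textbf{15} (1998), 147--199.

\bibitem[Th62]{Th62}
E.~Thomas, \emph{On the cohomology groups of the classifying space for the stable spinor group}, Bol. Soc. Mat. Mexicana (2) \textbf{7} (1962), 57--69.

\bibitem[W\"u91]{Wu91}
U.~W\"urgler, \emph{Morava $K$-theories: a survey}, Algebraic topology Pozna\'n 1989, Lecture Notes in Math., vol.~1474, Springer, 1991, 111--138.

\end{thebibliography}
\end{document}
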